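\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}

\title[Dimension and measure of escaping parameters]{Hausdorff dimension and measure of escaping parameters in transcendental dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a natural family of transcendental entire or meromorphic functions with bounded singular sets. We show that the set of parameters for which an active singular value escapes has, locally, the same Hausdorff codimension as the escaping set.

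Now let $f$ be any transcendental entire function with finitely many singular values. We show that, in the parameter space of $f$, the functions whose Julia set is the whole plane form a set of full Hausdorff dimension. Those whose singular values all escape form a set of positive measure if and only if the escaping set of $f$ has positive area.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire or meromorphic function, with Julia set $J(f)$. Its \emph{escaping set} $I(f)$ consists of the points whose orbits never meet a pole and tend to $\infty$; see \cite{Be,BeR} for background. We write $\B$ for the class of those $f$, entire or not, whose finite singular values form a bounded set. The transcendental \emph{entire} functions with finitely many singular values form the Speiser class $\Sp$. Throughout, $\dim$ denotes Hausdorff dimension.

Much is known about the size of $I(f)$. McMullen \cite{Mc1} proved that it has dimension two for exponential maps and positive area for sine maps. The dimension is two for all entire $f\in\B$ of finite order \cite{Ba,Sch}. It takes every value in $[1,2]$ for entire functions in $\B$, by work of Rempe and Stallard \cite{RS}, and even in $\Sp$, by a recent theorem of Fu and Su \cite{FS}. For meromorphic functions every value in $[0,2]$ occurs \cite{AC}.

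The counterpart of $I(f)$ in parameter space is the set of parameters for which a singular value escapes. As far as we know, its size has been studied only in explicit families. It has dimension two in the exponential family \cite{Q,BBS}; for sine and cosine maps see \cite{ZL,HQ}. Ga{\l}\k{a}zka and Kotus \cite{GK} considered the multiples $\beta f$ of an elliptic function. Under additional assumptions on $f$, they showed that the escaping parameters have dimension \emph{at least} $\dim I(f)$. These results leave open whether the escaping parameters are always exactly as large as the escaping set. We prove that they are.

Let $M$ be a connected complex manifold of complex dimension $m$. A holomorphic family $(f_\lambda)_{\lambda\in M}$ in $\B$ is \emph{natural} if
\[
 f_\lambda=\psi_\lambda\circ f\circ\phi_\lambda^{-1},
\]
where $f$ is a member of the family and $\phi_\lambda,\psi_\lambda\colon\C\to\C$ are quasiconformal maps depending holomorphically on $\lambda$; compare \cite{EL,ABF}. A \emph{marked point} is a holomorphic function $a\colon M\to\C$, for example a singular value of $f_\lambda$. Put $b_n(\lambda)=f_\lambda^n(a(\lambda))$ where this is defined. The marked point is \emph{passive} at $\lambda_0$ if, on some neighbourhood of $\lambda_0$, either all $b_n$ are finite and form a normal family, or some $b_n$ is defined and identically $\infty$. Otherwise it is \emph{active} at $\lambda_0$. We set
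\[
 \E(a):=\{\lambda\in M: a(\lambda)\in I(f_\lambda)\}.
\]

\begin{thm}[Escaping parameters]\label{thm:one}
Let $a$ be a marked point of a natural family in $\B$. If $a$ is nowhere active, then $\E(a)$ is empty or equal to $M$. Otherwise, the closure of $\E(a)$ is the set of active parameters, and the following hold for every active parameter $\lambda_0$.
\begin{enumerate}
\item[(a)] As the neighbourhood $U$ shrinks to $\lambda_0$,
\[
 \dim(\E(a)\cap U)\to 2(m-1)+\dim I(f_{\lambda_0}).
\]
\item[(b)] If $I(f)$ has positive area, then $\E(a)$ has positive Lebesgue measure in every neighbourhood of $\lambda_0$. If $I(f)$ has zero area, then $\E(a)$ has measure zero.
\end{enumerate}
\end{thm}

The statement has to be local, since $\dim I(f_\lambda)$ need not be constant \cite{AC}. We record two consequences. The second removes the assumptions in \cite{GK} and turns the inequality proved there into an equality.

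\begin{cor}[Finite order and elliptic functions]\label{cor:examples}\mbox{}
\begin{enumerate}
\item[(a)] If $f\in\B$ is entire and of finite order, then the set of active parameters of any marked point, in any natural family containing $f$, has dimension $2m$ near each of its points.
\item[(b)] Let $f$ be a nonconstant elliptic function whose poles have maximal multiplicity $k$, and let $v\neq0$ be a finite critical value of $f$. Then
\[
 \dim\{\beta\in\C\setminus\{0\}:\beta v\in I(\beta f)\}=\frac{2k}{k+1}.
\]
\end{enumerate}
\end{cor}

We next let all singular values escape together. Suppose that $f\in\Sp$ has $q$ finite singular values. Eremenko and Lyubich \cite{EL} showed that the entire functions $\psi\circ f\circ\phi^{-1}$, with $\phi$ and $\psi$ quasiconformal, form a complex manifold $M_f$ of complex dimension $q+2$. Let
\[
 \E_f:=\{g\in M_f:\text{ every finite singular value of $g$ lies in }I(g)\}.
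\]

\begin{thm}[Simultaneous escape]\label{thm:all}
Let $f\in\Sp$ have $q$ finite singular values. Then
\[
 \dim\E_f\geq 4+q\dim I(f).
\]
In particular, $\E_f$ has full dimension if $f$ has finite order. Moreover, $\E_f$ has positive Lebesgue measure if and only if $I(f)$ has positive area.
\end{thm}

Every $g\in\E_f$ satisfies $J(g)=\C$. So, when $I(f)$ has positive area, we obtain an analogue of the theorem of Rees \cite{Rees} that the rational maps with empty Fatou set have positive measure. For dimension, no assumption is needed.

\begin{thm}[Functions with empty Fatou set]\label{thm:plane}
For every $f\in\Sp$, the set $\{g\in M_f:J(g)=\C\}$ has full Hausdorff dimension in $M_f$.
\end{thm}

Albrecht and Bishop \cite{AB} constructed the first $f\in\Sp$ with $\dim J(f)<2$, and asked whether the supremum of $\dim J(g)$ over $M_f$ is always two. Theorem~\ref{thm:plane} shows that it is, and that it is attained on a set of full dimension.

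Our starting point is the argument of Rempe and Stallard \cite{RS}. The dimension of $I(f)$ is carried by the orbits that stay near $\infty$. By a theorem of Rempe \cite{R1}, these move holomorphically over any bounded region of parameters, whatever bifurcations occur there. The motion therefore has small dilatation on a small part of the region. In \cite{RS} this is used to compare two dynamical planes. We use it to compare a dynamical plane with parameter space. We also need the original comparison, because the functions in $\E_f$ that we construct lie very far from $f$.

\begin{remarks}\mbox{}
\begin{enumerate}
\item Transferring a lower bound for dimension along a holomorphic motion is an idea of Shishikura \cite{Sh}. It was developed for rational maps by Tan Lei \cite{T} and, for several critical points, by Gauthier \cite{Ga}. Those papers use hyperbolic sets, which capture only some of the bifurcations. Here one moving set captures every escaping orbit, and this is what makes upper bounds possible.
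\item Proposition~\ref{prop:psf} shows that every space $M_f$ contains a postsingularly finite function with empty Fatou set. The proof rescales a logarithmic tract to the exponential map, in the spirit of McMullen's rescaling near Misiurewicz parameters \cite{Mc2}.
\end{enumerate}
\end{remarks}

\subsection*{Open questions}
When $q\geq2$ and $\dim I(f)<2$, we do not determine $\dim\E_f$. Theorem~\ref{thm:one} gives only the upper bound $2q+2+\sup_{g\in M_f}\dim I(g)$.

\begin{question}
Is $\dim\E_f=4+\sup_{g\in M_f}\dim\bigl(I(g)^q\bigr)$, where $I(g)^q$ is the Cartesian power?
\end{question}

\begin{question}
Does the set in Theorem~\ref{thm:plane} always have positive measure?
\end{question}

As far as we know, the second question is open even for the exponential family.

\subsection*{Structure of the article}
Section~\ref{sec:motion} constructs the motion of the escaping orbits, and Section~\ref{sec:transfer} transfers dimension and measure to parameter space. Theorem~\ref{thm:one} and Corollary~\ref{cor:examples} are proved in Section~\ref{sec:one}. In Section~\ref{sec:psf} we find postsingularly finite functions in $M_f$, and in Section~\ref{sec:all} we perturb them to prove Theorems~\ref{thm:all} and~\ref{thm:plane}.

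\section{The motion of escaping orbits}\label{sec:motion}

A \emph{ball} in $M$ is a Euclidean ball with compact closure in a chart. A \emph{holomorphic motion} of $X\subset\C$ over a ball $N$ with centre $\lambda_0$ is a family of injections $\theta_\lambda\colon X\to\C$ with $\theta_{\lambda_0}=\id$, such that each function $\theta(x)\colon\lambda\mapsto\theta_\lambda(x)$ is holomorphic. We use two standard facts.
\begin{enumerate}
\item[(M1)] If $N=\{|\lambda|<D\}\subset\C$, then $\theta_\lambda$ extends to a $K$-quasiconformal map of $\C$ with $K\leq(D+|\lambda|)/(D-|\lambda|)$ \cite{BR}.
\item[(M2)] In any dimension, $\theta$ extends over a smaller concentric ball to a holomorphic motion $\Theta$ of $\C$, whose Beltrami coefficients depend holomorphically on $\lambda$ \cite{BR,Mi}.
\end{enumerate}
Given $K>1$, we may shrink the ball in (M2) until every $\Theta_\lambda$ is $K$-quasiconformal. We then call $\Theta$ a \emph{$K$-motion}. The maps $\Theta_\lambda$ and $\Theta_\lambda^{-1}$ are H\"older continuous with exponent $1/K$, locally uniformly in both variables.

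Put $I_R(f):=\{z\in I(f):|f^n(z)|\geq R\text{ for all }n\geq0\}$. Since $I(f)\neq\emptyset$ \cite{Do}, this set is infinite for every $R$. For entire functions, the next result is essentially contained in \cite{R1}. We adapt that argument so as to allow poles.

\begin{prop}[Motion near infinity]\label{prop:motion}
Let $(f_\lambda)$ be a natural family in $\B$, and let $N\subset M$ be a ball with centre $\lambda_0$. Then there are $R>0$ and a holomorphic motion $\theta$ of $X=I_R(f_{\lambda_0})$ over $N$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\theta_\lambda\circ f_{\lambda_0}=f_\lambda\circ\theta_\lambda$ on $X$. Each $\theta(x)$ is bounded on $N$, and $\theta(x)\to\infty$ uniformly on $N$ as $x\to\infty$.
\item[(b)] $I(f_\lambda)=\bigcup_{n\geq0}f_\lambda^{-n}(\theta_\lambda(X))$ for every $\lambda\in N$.
\item[(c)] Suppose that holomorphic functions $k_n$, defined on a neighbourhood of $\lambda_1\in N$, satisfy $k_{n+1}(\lambda)=f_\lambda(k_n(\lambda))$ and tend to $\infty$ uniformly. Then $k_n=\theta(x)$ near $\lambda_1$, for some $n$ and some $x\in X$.
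\end{enumerate}
\end{prop}

\begin{proof}
Let $N'$ be a slightly larger ball. Fix a point $z_*$ that is not a pole of $f$. Choose $r$ such that, for all $\lambda\in N'$, the disc $\{|z|<r\}$ contains the finite singular values of $f_\lambda$, the point $\phi_\lambda(z_*)$ and its image under $f_\lambda$. We give $W=\{r<|z|<\infty\}$ its hyperbolic metric, of density $\rho_W(z)=1/(|z|\log(|z|/r))$.

The map $(\lambda,z)\mapsto(\lambda,f_\lambda(z))$ is a holomorphic covering over $N'\times W$, because $\phi$ and $\psi$ transform it into $\id\times f$. So every holomorphic map $h$ from a ball $V\subset N$ to $W$ has holomorphic \emph{lifts} $\tilde h$, satisfying $f_\lambda(\tilde h(\lambda))=h(\lambda)$. A lift is determined by its value at one point.

\emph{Contraction.} A component $U$ of $f_\lambda^{-1}(W)$ is either simply connected, or becomes so when one pole is added. The resulting domain omits $\phi_\lambda(z_*)$. For $z\in U\cap W$, Koebe's theorem therefore gives
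\[
 \rho_W(f_\lambda(z))\,|f_\lambda'(z)|=\rho_U(z)\geq\frac1{2|z-\phi_\lambda(z_*)|}\geq\frac1{4|z|}.
\]
Hence $f_\lambda$ expands the metric of $W$ by a factor of at least $3$ at all points of $W_0:=\{|z|>re^{12}\}$ that it maps into $W$.

Let $h,k\colon V\to W$ be holomorphic and agree at a point $\lambda_1$. Choose logarithms of $h$ and $k$ that agree at $\lambda_1$. Let $\delta(h,k)$ be the supremum over $V$ of the hyperbolic distance between them in the half-plane $\{\re\zeta>\log r\}$. Suppose that $\tilde h$ and $\tilde k$ are lifts that agree at $\lambda_1$, and that the closed $\delta(h,k)$-neighbourhood of $\tilde k(V)$ in $W$ lies in $W_0$. Then $\tilde h(V)\subset W_0$ and
\begin{equation}\label{eq:contract}
 \delta(\tilde h,\tilde k)\leq\delta(h,k)/3.
\end{equation}
Indeed, the geodesic homotopy from $k$ to $h$ is constant at $\lambda_1$, so it lifts to a homotopy from $\tilde k$ to $\tilde h$. As long as a lifted path stays in $W_0$, its length is at most $\delta(h,k)/3$. So it never leaves $W_0$.

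\emph{Existence.} By the Schwarz lemma there is $C>0$ such that every holomorphic map $k\colon N'\to W$ satisfies $\delta(k,k(\lambda_1))\leq C$ on $N$, for all $\lambda_1\in N$. Take $R$ so large that the following hold whenever $|z|\geq R$ and $\lambda_1\in N$:
\begin{itemize}
\item the closed hyperbolic disc of radius $4C$ about $z$ lies in $W_0$;
\item the functions $\lambda\mapsto\phi_\lambda(\phi_{\lambda_1}^{-1}(z))$ and $\lambda\mapsto\psi_\lambda(\psi_{\lambda_1}^{-1}(z))$ map $N'$ into $W$.
\end{itemize}

Let $(z_n)$ be an orbit in $I_R(f_{\lambda_1})$. Call a holomorphic map $h\colon N\to W$ \emph{$n$-admissible} if $h(\lambda_1)=z_n$ and $\delta(h,z_n)\leq2C$. Suppose that $h$ is $(n+1)$-admissible, and let $\tilde h$ be its lift with $\tilde h(\lambda_1)=z_n$. The function $k(\lambda)=\psi_\lambda(\psi_{\lambda_1}^{-1}(z_{n+1}))$ has the lift $\tilde k(\lambda)=\phi_\lambda(\phi_{\lambda_1}^{-1}(z_n))$. We have $\delta(h,k)\leq3C$ and $\delta(\tilde k,z_n)\leq C$. So \eqref{eq:contract} applies, and shows that $\tilde h$ is $n$-admissible.

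Now lift the constant function $z_j$ a total of $j$ times, let $j\to\infty$, and pass to a diagonal subsequence. We obtain $n$-admissible maps $h_n$ with
\begin{equation}\label{eq:orbit}
 f_\lambda(h_n(\lambda))=h_{n+1}(\lambda)\qquad(\lambda\in N,\ n\geq0).
\end{equation}
Admissibility implies that $h_n\to\infty$ uniformly on $N$, and that the closed $2C$-neighbourhood of $h_n(N)$ lies in $W_0$.

\emph{Uniqueness.} Let $(k_n)$ be any sequence of holomorphic maps into $W$ that satisfies \eqref{eq:orbit} on a ball about some $\lambda_2\in N$, with $k_0(\lambda_2)=h_0(\lambda_2)$. On a smaller ball, the Schwarz lemma gives $\delta(k_n,h_n)\leq2C$ for all $n$. By \eqref{eq:contract}, $\delta(k_0,h_0)\leq 2C\cdot3^{-n}$ for all $n$. So $k_0=h_0$ near $\lambda_2$.

For $x\in X$, apply the construction with $\lambda_1=\lambda_0$ and $z_0=x$, and set $\theta(x)=h_0$. Uniqueness shows that $\theta_\lambda$ is injective and conjugates $f_{\lambda_0}$ to $f_\lambda$. The rest of (a) follows from admissibility, and it gives $\theta_\lambda(X)\subset I(f_\lambda)$.

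Conversely, an escaping orbit of $f_{\lambda_1}$ eventually lies in $I_R(f_{\lambda_1})$, and so determines a sequence $(h_n)$. For large $n$ we have $x:=h_n(\lambda_0)\in X$, and then $h_n=\theta(x)$ by uniqueness. This proves (b). A further application of uniqueness gives (c).
\end{proof}

For entire functions, part (b) of the following corollary is the theorem of Rempe and Stallard \cite[Theorem 1.3]{RS}, and the proof is theirs.

\begin{cor}[Variation of the escaping set]\label{cor:variation}\mbox{}
\begin{enumerate}
\item[(a)] In a natural family in $\B$, the function $\lambda\mapsto\dim I(f_\lambda)$ is continuous. The property $\dim I(f_\lambda)=2$ holds for all $\lambda$ or for none, and so does the property that $I(f_\lambda)$ has positive area.
\item[(b)] If $f\in\B$ and $\alpha,\beta$ are affine automorphisms of $\C$, then $\dim I(\alpha\circ f\circ\beta)=\dim I(f)$.
\end{enumerate}
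\end{cor}

\begin{proof}
By Proposition~\ref{prop:motion}(b), the sets $I(f_\lambda)$ and $\theta_\lambda(X)$ have the same dimension, and one has positive area if and only if the other does. A $K$-quasiconformal map changes dimension by a factor of at most $K$. It also preserves null sets and sets of dimension two \cite{GV}. So (a) follows from (M2) and the connectedness of $M$.

For (b), write $\alpha(z)=e^Az+B$, put $\alpha_\lambda(z)=e^{\lambda A}z+\lambda B$, and define $\beta_\lambda$ similarly. Then $\alpha_\lambda\circ f\circ\beta_\lambda$ is a natural family over $\C$. Apply Proposition~\ref{prop:motion} and (M1) to the disc $\{|\lambda|<D\}$. The two dimensions differ by a factor of at most $(D+1)/(D-1)$, and $D$ is arbitrary.
\end{proof}

\section{From the dynamical plane to parameter space}\label{sec:transfer}

In this section, $\Theta$ is a $K$-motion over a ball $N\subset\C^m$, and $X\subset\C$ is a Borel set. For a holomorphic function $b$ on an open set $\Omega\subset N$, we define
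\[
 \pi_b(\lambda):=\Theta_\lambda^{-1}(b(\lambda)).
\]
The quasiregularity of such maps goes back to Douady and Hubbard \cite{DH}.

\begin{lem}\label{lem:pi}
The map $\pi_b$ is locally H\"older continuous with exponent $1/K$. On every complex line it is locally either $K$-quasiregular or constant. There is $K_m>1$, depending only on $m$, such that if $K<K_m$, then $\pi_b\in W^{1,p}_{\mathrm{loc}}(\Omega)$ for some $p>2m$.
\end{lem}

\begin{proof}
With $x=\pi_b(\lambda)$ and $x'=\pi_b(\lambda')$, we have locally
\[
 \Theta_\lambda(x)-\Theta_\lambda(x')=b(\lambda)-b(\lambda')+\Theta_{\lambda'}(x')-\Theta_\lambda(x')=O(|\lambda-\lambda'|).
\]
The first claim follows from the H\"older continuity of $\Theta_\lambda^{-1}$.

Suppose for the moment that $\Theta$ is smooth, and restrict to a complex line. Differentiating $\Theta_\lambda(\pi_b(\lambda))=b(\lambda)$ with respect to $\bar\lambda$ gives
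\[
 \partial_z\Theta\cdot\partial_{\bar\lambda}\pi_b+\partial_{\bar z}\Theta\cdot\overline{\partial_\lambda\pi_b}=0.
\]
Thus $|\partial_{\bar\lambda}\pi_b|\leq\frac{K-1}{K+1}|\partial_\lambda\pi_b|$. In general, mollify the Beltrami coefficients in $z$, keeping the images of $0$ and $1$ unchanged. This gives smooth $K$-motions that converge locally uniformly to $\Theta$. A locally uniform limit of $K$-quasiregular maps is $K$-quasiregular or constant, which proves the second claim.

If $K$ is close enough to $1$, then there is $p>2m$ for which $K$-quasiregular maps of a disc satisfy a Caccioppoli inequality: the $L^p$ norm of the derivative on a smaller disc is bounded by a constant times the supremum of the map \cite{AIM}. Apply this on the lines parallel to each coordinate axis, and integrate over the remaining variables.
\end{proof}

Let $\dim_xX$ be the limit of $\dim(X\cap D)$ as the disc $D$ shrinks to $x$. Call $x$ a \emph{point of positive area} if $X\cap D$ has positive area for every disc $D$ about $x$. If $X$ is infinite and $\varepsilon>0$, then countable stability of dimension shows that infinitely many $x\in X$ satisfy $\dim_xX\geq\dim X-\varepsilon$. Similarly, a set of positive area contains infinitely many points of positive area.

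\begin{prop}[Lower bounds]\label{prop:lower}
Let $b_1,\dots,b_q$ be holomorphic on $\Omega$, and let $x\in X$. Suppose that the analytic set $\{b_1=\dots=b_q=\Theta(x)\}$ has codimension $q$ at one of its points. Then the set
\[
 Z=\{\lambda\in\Omega:b_i(\lambda)\in\Theta_\lambda(X)\text{ for }i=1,\dots,q\}
\]
has dimension at least $(2(m-q)+q\dim_xX)/K$. If $x$ is a point of positive area and $K<K_m$, then $Z$ has positive measure.
\end{prop}

\begin{proof}
Let $\lambda_1$ be the point in question. There are an affine map $\ell\colon\C^m\to\C^{m-q}$ and a closed ball $B\subset\Omega$ about $\lambda_1$ such that $\lambda_1$ is the only zero in $B$ of
\[
 (b_1-\Theta(x),\dots,b_q-\Theta(x),\ell).
\]
By Rouch\'e's theorem in several variables, $(b_1-\Theta(x_1),\dots,b_q-\Theta(x_q),\ell-y)$ has a zero in $B$ whenever all $x_i$ lie in a small disc $D$ about $x$, and $y$ lies in a small ball $V$ about $0$. Hence the map $\pi=(\pi_{b_1},\dots,\pi_{b_q},\ell)$ satisfies
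\[
 \pi(Z\cap B)\supset(X\cap D)^q\times V.
\]
The right-hand side has dimension at least $q\dim_xX+2(m-q)$ \cite[Chapter 7]{Fa}, and $\pi$ is H\"older continuous with exponent $1/K$. This proves the first claim.

Under the additional assumptions, the right-hand side has positive measure, and $\pi$ is a continuous map of class $W^{1,p}_{\mathrm{loc}}$ with $p>2m$. Such maps send null sets of $\mathbb{R}^{2m}$ to null sets \cite{MM}. So $Z$ is not a null set.
\end{proof}

\begin{prop}[Upper bounds]\label{prop:upper}
Let $b$ be holomorphic on $\Omega$. Suppose that, for every $x\in X$, the function $b-\Theta(x)$ does not vanish identically on any nonempty open set. Then $Z=\{\lambda\in\Omega:b(\lambda)\in\Theta_\lambda(X)\}$ has dimension at most $K(2(m-1)+\dim X)$. If $X$ has zero area, then $Z$ has measure zero.
\end{prop}

\begin{proof}
Let $\lambda\in Z$ and $x=\pi_b(\lambda)$. The function $b-\Theta(x)$ vanishes to finite order at $\lambda$. So there are a multi-index $\nu$ and an index $j$ such that $F_x:=\partial^\nu(b-\Theta(x))$ satisfies
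\begin{equation}\label{eq:stratum}
 F_x(\lambda)=0\quad\text{and}\quad\partial_jF_x(\lambda)\neq0.
\end{equation}
Fix $\nu$ and $j$. By Cauchy's estimates, $F_x$ and its derivatives are H\"older continuous in $x$ with exponent $1/K$, locally uniformly in $\lambda$. Near any pair $(\lambda,x)$ satisfying \eqref{eq:stratum}, the implicit function theorem therefore solves $F_x(\lambda)=0$ in the form $\lambda_j=\gamma(x,\lambda')$. Here $\lambda'$ denotes the other coordinates, and $\gamma$ is H\"older continuous with exponent $1/K$. Countably many such neighbourhoods suffice. So $Z$ is covered by countably many H\"older images of subsets of $X\times\C^{m-1}$, which gives the bound for the dimension.

Now suppose that $X$ has zero area. For each $e$ in a countable dense set of directions, let $Z_e$ be the Borel set of those $\lambda\in Z$ at which $\pi_b$ is not locally constant along the complex line in direction $e$. Our hypothesis implies that $Z=\bigcup_eZ_e$. The preimage of a null set under a nonconstant quasiregular map is a null set. By Lemma~\ref{lem:pi}, $Z_e$ thus meets every line in direction $e$ in a set of zero area, and we conclude by Fubini's theorem.
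\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Recall that $b_n(\lambda)=f_\lambda^n(a(\lambda))$. In the next two lemmas, $N$ is any ball in $M$, and $X$ and $\theta$ are given by Proposition~\ref{prop:motion}.

\begin{lem}\label{lem:pole}
Suppose that $b_0,\dots,b_{j-1}$ are finite on a ball $U\subset N$, and that $b_j$ takes the value $\infty$ in $U$ but is not identically $\infty$. Then, for every $x\in X$ of sufficiently large modulus, the equation $b_j=\theta(x)$ has a solution in $U$.
\end{lem}

\begin{proof}
Choose a closed disc in a complex line in $U$ on which $1/b_j$ is holomorphic and vanishes only at the centre. Since $1/\theta(x)\to0$ uniformly as $x\to\infty$, Rouch\'e's theorem applies.
\end{proof}

Let $P$ be the open set of parameters near which all $b_n$ are finite and tend to $\infty$ uniformly.

\begin{lem}\label{lem:persistent}
If $b_n=\theta(x)$ on a nonempty open subset of $N$, for some $n$ and some $x\in X$, then $N\subset P$. Moreover, $P=\emptyset$ or $P=M$.
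\end{lem}

\begin{proof}
Let $\Omega_k$ be the open subset of $N$ on which $b_0,\dots,b_k$ are finite. For $k<n$, the set $\Omega_{k+1}$ is obtained from $\Omega_k$ by removing an analytic subset, which is proper because $\Omega_n\neq\emptyset$. By induction $\Omega_n$ is connected, so $b_n=\theta(x)$ throughout $\Omega_n$.

Suppose that $\Omega_n\neq N$, and let $j\leq n$ be minimal with $\Omega_j\neq N$. By Lemma~\ref{lem:pole}, we can solve $b_j=\theta(y)$ in $N$ for points $y\in X$ whose whole orbit is as far out as we please. The solutions lie in $\Omega_n$, and there $b_n=\theta(f_{\lambda_0}^{n-j}(y))$ is arbitrarily large. This is impossible, as $\theta(x)$ is bounded. So $\Omega_n=N$, and Proposition~\ref{prop:motion}(a) gives $N\subset P$.

By Proposition~\ref{prop:motion}(c), it follows that every ball that meets $P$ is contained in $P$. Since $M$ is connected, the second claim follows.
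\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose that $a$ is passive at some $\lambda_1\in\E(a)$. Then the $b_n$ are finite and form a normal family near $\lambda_1$, and $b_n(\lambda_1)\to\infty$. By Hurwitz's theorem every limit function is identically $\infty$. So $\lambda_1\in P$, and hence $P=M$. This proves the first statement.

From now on, assume that $a$ is active somewhere. Then $P=\emptyset$, and we have just seen that $a$ is active at every point of $\E(a)$, and hence of its closure. Let $\lambda_0$ be an active parameter, and put $d=\dim I(f_{\lambda_0})$. Take $X$ and $\theta$ for a ball centred at $\lambda_0$, so that $\dim X=d$. Given $K\in(1,K_m)$, extend $\theta$ to a $K$-motion $\Theta$ over a small ball $U$ about $\lambda_0$. By Lemma~\ref{lem:persistent}, no $b_n$ coincides with any $\theta(x)$ on a nonempty open set.

By Proposition~\ref{prop:motion}(b),
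\[
 \E(a)\cap U=\bigcup_{n\geq0}\{\lambda\in U\cap\Omega_n:b_n(\lambda)\in\Theta_\lambda(X)\}.
\]
Proposition~\ref{prop:upper} shows that this set has dimension at most $K(2(m-1)+d)$. It also shows, with Corollary~\ref{cor:variation}(a), that it has measure zero if $I(f)$ has zero area.

For the lower bounds, let $\varepsilon>0$ and $T>0$. The set $X\cap\{|x|>T\}$ contains $I_{R'}(f_{\lambda_0})$ for large $R'$. So it contains distinct points $x_1,x_2$ with $\dim_{x_i}X\geq d-\varepsilon$. We claim that, if $T$ is large enough, then
\begin{equation}\label{eq:hit}
 b_n(\lambda_1)=\theta_{\lambda_1}(x_i)\quad\text{for some $n$, some $i$ and some }\lambda_1\in U.
\end{equation}
If all $b_n$ are finite on $U$, this follows from Montel's theorem, since otherwise the functions $(b_n-\theta(x_1))/(\theta(x_2)-\theta(x_1))$ would omit $0$, $1$ and $\infty$, and $a$ would be passive at $\lambda_0$. If not, let $b_j$ be the first function that takes the value $\infty$ in $U$. It is not identically $\infty$, because $a$ is active at $\lambda_0$. So Lemma~\ref{lem:pole} gives \eqref{eq:hit}.

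In particular, $\E(a)$ meets $U$. The set $\{b_n=\theta(x_i)\}$ has codimension one at $\lambda_1$, so Proposition~\ref{prop:lower} gives
\[
 \dim(\E(a)\cap U)\geq(2(m-1)+d-\varepsilon)/K.
\]
Since $U$ may be arbitrarily small, and $K-1$ and $\varepsilon$ are arbitrarily small too, we obtain (a) and the statement about the closure. If $I(f)$ has positive area, we choose $x_1$ and $x_2$ to be points of positive area instead. The same argument then completes the proof of (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
In (a), we have $\dim I(f)=2$ by \cite{Ba,Sch}. So $\dim I(f_\lambda)=2$ for all $\lambda$ by Corollary~\ref{cor:variation}(a), and Theorem~\ref{thm:one} applies.

In (b), we have $\dim I(f)=2k/(k+1)$ by \cite{GK}, and the same holds for every $\beta f$ by Corollary~\ref{cor:variation}(b). The marked point $a(\beta)=\beta v$ is active at every $\beta$ for which $\beta v$ is a pole of $f$. So Theorem~\ref{thm:one} applies again.
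\end{proof}

\section{Postsingularly finite functions in $M_f$}\label{sec:psf}

Let $f\in\Sp$ have $q$ finite singular values. We recall the structure of the connected manifold $M_f$ from \cite[\S3]{EL}. If $q=1$, then $M_f$ is the natural family of the maps $ae^{bz}+c$ with $a,b\neq0$. If $q\geq2$, we may compose $f$ with an affine map and assume that two of its singular values are $w_1=0$ and $w_2=1$. Let $\Delta\subset\C^{q-2}$ be a small polydisc centred at the tuple of remaining singular values. There is a natural family $(f_w)_{w\in\Delta}$, equal to $f$ at the centre, such that $f_w$ has the singular values $0,1,w_3,\dots,w_q$. The maps
\begin{equation}\label{eq:chart}
 \alpha\circ f_w\circ\beta\qquad(w\in\Delta,\ \alpha\text{ and }\beta\text{ affine})
\end{equation}
form a natural family, and $(w,\alpha,\beta)$ are local coordinates on $M_f$.

If $p$ is a repelling fixed point of an entire function $g$, with multiplier $\rho$, then its \emph{Poincar\'e function} is the entire function $L$ with
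\[
 L(0)=p,\qquad L'(0)=1,\qquad L(\rho u)=g(L(u)).
\]
It depends continuously on $g$, and holomorphically in holomorphic families. Its critical values lie on the forward orbits of the critical values of $g$.

We shall also use the following facts about $g\in\Sp$; see \cite{EL} and \cite[Theorem 7]{Be}. There are no wandering domains or Baker domains, and $I(g)\subset J(g)$. Every attracting or parabolic basin contains a singular value, and the boundary of a Siegel disc lies in the closure of the singular orbits. In particular, $J(g)=\C$ if every singular value escapes or lands on a repelling fixed point.

\begin{prop}[A postsingularly finite function]\label{prop:psf}
For every $\varepsilon>0$ there are $g\in M_f$, a repelling fixed point $p$ of $g$, and $k\geq1$ with the following properties.
\begin{enumerate}
\item[(a)] $g^k$ maps all finite singular values $v_1,\dots,v_q$ of $g$ to $p$.
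\item[(b)] The nearby maps $h\in M_f$ with $h^k(v_i(h))=p(h)$ for all $i$ form an analytic set of codimension $q$ at $g$. Here $v_i(h)$ and $p(h)$ are the continuations of $v_i$ and $p$.
\item[(c)] $\dim I(g)>\dim I(f)-\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
The model is $E(z)=e^{2\pi iz}$. It maps its singular value $0$ to the fixed point $1$, which has multiplier $2\pi i$. So $J(E)=\C$. Let $L_\infty$ be the Poincar\'e function of $E$ at $1$; it has no critical points. If $q=1$, we take $g=E$ and $k=1$, and go directly to Step~3. So let $q\geq2$.

\emph{Step 1: rescaling a tract.} Choose $r$ larger than the moduli of the singular values of all $f_w$, and let $H=\{\re\zeta>\log r\}$. By the covering property used in Section~\ref{sec:motion}, there is a holomorphic function $\Phi_w(\zeta)$ on $\Delta\times H$ with $f_w(\Phi_w(\zeta))=e^\zeta$. Since $f_w$ is transcendental and entire, the components of $f_w^{-1}(\{|z|>r\})$ are simply connected. So each $\Phi_w$ is univalent. Define
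\[
 G_{\zeta,w}(z):=e^{-\zeta}f_w\bigl(\Phi_w(\zeta)+(\Phi_w(\zeta+2\pi i)-\Phi_w(\zeta))\,z\bigr).
\]
This function is of the form \eqref{eq:chart}. It has the singular values $v_j=e^{-\zeta}w_j$, and
\[
 G_{\zeta,w}(0)=G_{\zeta,w}(1)=1.
\]

In what follows, limits are taken as $\re\zeta\to\infty$ and are uniform in $w$. By Koebe's distortion theorem, $(\Phi_w(\zeta+u)-\Phi_w(\zeta))/\Phi_w'(\zeta)\to u$ locally uniformly in $u\in\C$. So the argument of $f_w$ above equals $\Phi_w(\zeta+2\pi iz+o(1))$, and
\[
 G_{\zeta,w}\to E\quad\text{locally uniformly.}
\]
Hence the multiplier $\rho=\rho(\zeta,w)$ of the fixed point $1$ tends to $2\pi i$, and its Poincar\'e function $L_{\zeta,w}$ tends to $L_\infty$. For $2\leq j\leq q$, let $u_j=u_j(\zeta,w)$ be the small solution of $L_{\zeta,w}(u_j)=G_{\zeta,w}(v_j)$. Then
\begin{equation}\label{eq:u}
 u_j=2\pi i\,e^{-\zeta}w_j\,(1+o(1))\quad\text{and}\quad G_{\zeta,w}^{n+1}(v_j)=L_{\zeta,w}(\rho^nu_j).
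\end{equation}

\emph{Step 2: landing on the fixed point.} The iterated preimages of $1$ under $E$ are dense in $\C$. So the points $c$ with $L_\infty((2\pi i)^lc)=1$ for all large $l$ are dense too. Choosing $q-1$ such points and multiplying them by a common power of $2\pi i$, we find nonzero $c_2,\dots,c_q$ with $L_\infty(c_j)=1$ for which
\[
 w^*:=(c_3/c_2,\dots,c_q/c_2)
\]
is as close to the centre of $\Delta$ as we wish. Since $L_\infty'(c_j)\neq0$, there are holomorphic functions $c_j(\zeta,w)\to c_j$ that are simple solutions of $L_{\zeta,w}(c)=1$. Consider the system
\begin{equation}\label{eq:system}
 \rho^nu_j=c_j(\zeta,w)\qquad(2\leq j\leq q).
\end{equation}
By \eqref{eq:u}, near any of its solutions this system is equivalent to $G_{\zeta,w}^{n+1}(v_j)=1$ for $2\leq j\leq q$.

Substitute $\zeta=n(\log(2\pi i)+\xi)$ with $|\xi|<1$. Then $\re\zeta\geq n(\log2\pi-1)\to\infty$ as $n\to\infty$. With the branches of the logarithm suggested by \eqref{eq:u}, we have, uniformly in $(\xi,w)$,
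\begin{align*}
 \tfrac1n\bigl(n\log\rho+\log u_2-\log c_2(\zeta,w)\bigr)&=-\xi+o(1),\\
 \frac{u_j}{u_2}-\frac{c_j(\zeta,w)}{c_2(\zeta,w)}&=w_j-w_j^*+o(1)\qquad(3\leq j\leq q).
\end{align*}
So, for large $n$, the left-hand sides have an isolated common zero close to $(0,w^*)$. This is an isolated solution $(\zeta,w)$ of \eqref{eq:system}.

Let $g=G_{\zeta,w}$ for this solution, and let $p=1$ and $k=n+1$. Then (a) holds. By Corollary~\ref{cor:variation}(b), $\dim I(g)=\dim I(f_w)$. By Corollary~\ref{cor:variation}(a), this exceeds $\dim I(f)-\varepsilon$ if $w$ is close enough to the centre of $\Delta$. So (c) holds.

\emph{Step 3: the codimension.} Consider the $q$-parameter family $h=\kappa G_{\zeta,w}$ near $g$, with $\kappa$ close to $1$; if $q=1$, take $h=\kappa E$. Here $v_1(h)=0$ and $h(0)=\kappa$. Since $h^{k-1}$ is injective near $p$, the relation $h^k(0)=p(h)$ forces $\kappa=p(h)$. So $\kappa$ is a fixed point of $h$, that is, $G_{\zeta,w}(\kappa)=1$, or $E(\kappa)=1$ if $q=1$. This implies $\kappa=1$. By Step~2, $g$ is thus an isolated solution of the $q$ relations within this family.

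An analytic subset of $M_f$ of codimension less than $q$ at $g$ would meet a $q$-parameter family through $g$ in a set of positive dimension. This proves (b).
\end{proof}

\section{Proof of Theorems \ref{thm:all} and \ref{thm:plane}}\label{sec:all}

Let $g$, $p$ and $k$ be as in Proposition~\ref{prop:psf}. We write a neighbourhood of $g$ in $M_f$ as a natural family $(g_\lambda)$ over a ball in $\C^{q+2}$, with $g=g_{\lambda_0}$ at the centre.

\begin{lem}\label{lem:target}
Let $X\subset\C$ be an infinite Borel set, and let $\Theta$ be a $K$-motion over a small ball about $\lambda_0$, with $K<K_{q+2}$. Let $Z$ be the set of $\lambda$ in this ball such that every finite singular value of $g_\lambda$ has an iterate in $\Theta_\lambda(X)$. Then $\dim Z\geq(4+q\dim X)/K$. If $X$ has positive area, then $Z$ has positive measure.
\end{lem}

\begin{proof}
Let $\rho(\lambda)$ and $L_\lambda$ be the multiplier and the Poincar\'e function of the fixed point $p(\lambda)$. The function $L_{\lambda_0}$ omits at most one value, and has finitely many critical values because $g$ is postsingularly finite. Choose $x\in X$ outside these finitely many values, either with $\dim_xX$ close to $\dim X$ or, for the second claim, as a point of positive area. Then the equation $L_\lambda(c)=\Theta_\lambda(x)$ has a simple solution $c(\lambda)$ that is holomorphic near $\lambda_0$.

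Write $g_\lambda^k(v_i(\lambda))=L_\lambda(u_i(\lambda))$ with $u_i(\lambda_0)=0$. By Proposition~\ref{prop:psf}(b), there are an affine map $\ell\colon\C^{q+2}\to\C^2$ and a small closed ball $B$ in which $\lambda_0$ is the only zero of $(u_1,\dots,u_q,\ell)$. Since $\rho^{-n}c\to0$ uniformly on $B$, for large $n$ the map
\[
 (u_1-\rho^{-n}c,\dots,u_q-\rho^{-n}c,\ell)
\]
has a zero $\lambda_1\in B$, and no zeros on $\partial B$. Its zeros in $B$ form a compact analytic set, so $\lambda_1$ is isolated.

Now $b_i(\lambda):=g_\lambda^{k+n}(v_i(\lambda))=L_\lambda(\rho(\lambda)^nu_i(\lambda))$. Near $\lambda_1$, the equation $b_i=\Theta(x)$ is therefore equivalent to $u_i=\rho^{-n}c$. So the set $\{b_1=\dots=b_q=\Theta(x)\}$ has codimension $q$ at $\lambda_1$, and Proposition~\ref{prop:lower} applies with $m=q+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $X=I_R(g)$, with the motion from Proposition~\ref{prop:motion}, and extend this to a $K$-motion. The set $Z$ of Lemma~\ref{lem:target} is then contained in $\E_f$. Hence
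\[
 \dim\E_f\geq(4+q\dim I(g))/K\geq(4+q(\dim I(f)-\varepsilon))/K.
\]
Letting $K\to1$ and $\varepsilon\to0$ gives the bound for the dimension. If $f$ has finite order, then $\dim I(f)=2$ and the bound is $2q+4$.

By Corollary~\ref{cor:variation}(a), the escaping set has positive area either for all maps in $M_f$ or for none. In the first case, $\E_f$ has positive measure by Lemma~\ref{lem:target}.

In the second case, let $h\in M_f$. Consider the natural family \eqref{eq:chart} built from $h$ in place of $f$, or $M_f$ itself if $q=1$, and mark one singular value. This family contains the maps $\eta h$. For small $\eta$, the unit disc is invariant under $\eta h$ and contains all its singular values. So the marked value does not escape for every parameter. By Theorem~\ref{thm:one}, it escapes only on a null set. Hence $\E_f$ has measure zero near $h$.
\end{proof}

For the last proof, recall that a \emph{hyperbolic set} of $g$ is a compact forward invariant set $X$ on which $|(g^l)'|>1$ for some $l$. Such a set moves holomorphically under small perturbations of $g$, compatibly with the dynamics, and stays hyperbolic \cite[\S1]{Sh}. A point $z\in J(g)$ is \emph{radial} if, for some $\delta>0$ and infinitely many $n$, the spherical disc of radius $\delta$ about $g^n(z)$ can be pulled back univalently along the orbit of $z$. Rempe \cite{R2} proved that the dimension of the set of radial points equals the supremum of the dimensions of hyperbolic sets.

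\begin{proof}[Proof of Theorem \ref{thm:plane}]
If $I(g)$ has positive area, then so does $I(f)$, and the result follows from Theorem~\ref{thm:all}. So suppose that $I(g)$ has zero area. Let $\mathcal P$ be the finite union of the singular orbits of $g$, and recall that $J(g)=\C$.

Let $z$ be a point that neither escapes nor lands on $p$. Its orbit has a finite limit point. If this limit point lies in $\mathcal P$, then $p$ is also a limit point. Since $p$ is repelling, the orbit then passes infinitely often through a compact annulus about $p$ that is disjoint from $\mathcal P$. In either case, the orbit accumulates at a point of $\C\setminus\mathcal P$, and so $z$ is radial. Thus almost every point is radial. By \cite{R2}, $g$ has hyperbolic sets $X$ with $\dim X$ arbitrarily close to two.

Extend the motion of such a set to a $K$-motion $\Theta$, and let $Z$ be as in Lemma~\ref{lem:target}. For $\lambda\in Z$, all singular orbits of $g_\lambda$ end up in the hyperbolic set $\Theta_\lambda(X)\subset J(g_\lambda)$. So there are no attracting or parabolic basins. The boundary of a Siegel disc would have to lie in $\Theta_\lambda(X)$. This is impossible, since the derivatives of the iterates would then grow exponentially on nearby invariant curves in the disc. Hence $J(g_\lambda)=\C$ for all $\lambda\in Z$.

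Finally, $\dim Z\geq(4+q\dim X)/K$, and this can be made arbitrarily close to $2q+4$.
\end{proof}

\end{document}
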